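\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=14cm,textheight=22cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\Tnd}{\mathbb T^d_n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\bar\zeta}

\title{A Short Proof of the Higher-Order Gaussian Approximation\\
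on Path Space for the Simple Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gess and Konarovskyi that compares the
nonequilibrium density fluctuations of the simple symmetric exclusion process
(SSEP) with a modified Ornstein--Uhlenbeck process on path space. Both estimates
of that theorem, with and without the correlation correction, are recovered in
every dimension, with the same rates and under weaker assumptions.

The path-dependent Trotter formula is obtained by Lindeberg replacement on a
random time grid, which contains the jump times and is nevertheless independent
of the process sampled at equidistant times. No functional It\^o calculus and no
backward Kolmogorov equation are needed. The four-point correlation estimates
quoted in the original proof are replaced by a direct computation with two
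particles.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fluctuating hydrodynamics describes a particle system by a stochastic partial
differential equation, and one would like to know how accurate such a
description is. For the SSEP out of equilibrium, Gess and Konarovskyi obtained a
rate at fixed times in \cite{GK1}. In \cite{GK2} they introduced an
$n$-dependent Gaussian process that achieves a better rate in dimensions
$d\ge3$, and they proved this for smooth functionals of the whole trajectory.

In this paper, we reprove their main result, \cite[Theorem~1.1]{GK2}, by
elementary means. The tools are Taylor's formula, Fourier series, Dynkin's
martingale for a finite Markov chain, and the existence of a continuous
stochastic convolution. No result of \cite{GK1,GK2} and no correlation estimate
from the literature is assumed.

\subsection{The model and the approximation problem}

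Let $d\ge1$, $n\ge3$, $\Td:=\R^d/\Z^d$ and $\Tnd:=(n^{-1}\Z^d)/\Z^d$, and let
$e_j^n$ be the $j$-th unit vector divided by $n$. The $dn^d$ pairs
$\{x,x+e_j^n\}$ form the set $\cE$ of bonds. For $\eta\in\{0,1\}^{\Tnd}$ and
$b\in\cE$, let $\eta^b$ be $\eta$ with the two values on $b$ exchanged. The SSEP
$(\eta^n_t)$ is the Markov chain with generator
\[
 Lu(\eta):=\frac{n^2}2\sum_{b\in\cE}\bigl(u(\eta^b)-u(\eta)\bigr).
\]
It starts from independent Bernoulli variables with means $\varrho_*(x)$, where
$\varrho_*:\Td\to[0,1]$ is given. For a function $u$ on $\Tnd$ put
$\bar u:=n^{-d}\sum_xu(x)\delta_x$. The process to be approximated is the
fluctuation field
\[
 \bz^n_t:=n^{d/2}\,\bar w_t,\qquad\text{where}\quad
 w_t:=\eta^n_t-\rho^n_t,\quad \rho^n_t:=\E\eta^n_t .
\]

\subsection{The modified Gaussian dynamics}

We recall the construction of \cite{GK2}. Fix integers $m_\Delta,m_\partial\ge1$
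and $m_\tau\ge0$, with $m_\Delta$ odd, and set
\[
 \Delta_n^{(2m_\Delta)}:=2\sum_{j=1}^d\sum_{k=1}^{m_\Delta}
 \frac{n^{2-2k}}{(2k)!}\partial_j^{2k},\quad
 \partial_{n,j}^{(m_\partial)}:=\sum_{k=1}^{m_\partial}
 \frac{n^{1-k}}{k!}\partial_j^k,\quad
 \tau_{n,j}^{(m_\tau)}:=\sum_{k=0}^{m_\tau}\frac{n^{-k}}{k!}\partial_j^k .
\]
Let $A:=\frac12\Delta_n^{(2m_\Delta)}$ and $\Gamma(r,s):=r+s-2rs$. The modified
profile and the noise coefficients are given by
\[
 \partial_t\varrho^n_t=A\varrho^n_t,\qquad \varrho_0^n=\varrho_*,\qquad
 \Phi_j(t,\cdot):=\sqrt{\Gamma\bigl(\varrho^n_t,
 \tau_{n,j}^{(m_\tau)}\varrho^n_t\bigr)^+}.
\]
With independent space--time white noises $\dot W_1,\dots,\dot W_d$ on $\Td$,
the Gaussian approximation is the mild solution of
\begin{equation}\label{eq:spde}
 \partial_t\xi^n_t=A\xi^n_t+\frac1{\sqrt2}\sum_{j=1}^d
 \bigl(\partial_{n,j}^{(m_\partial)}\bigr)^*\bigl(\Phi_j\dot W_j\bigr),
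 \qquad \xi^n_0=\xi_* .
\end{equation}
The initial value $\xi_*$ is centered Gaussian and independent of the noise,
with $\E\langle\xi_*,\varphi\rangle^2=\int\chi\varphi^2\,dx$, where
$\chi:=\varrho_*(1-\varrho_*)$. We write $\xi_{t,s}(g)$, $s\ge t$, for the
solution that equals $g$ at time $t$.

\subsection{Main result}

Let $H:=H^{-M_1}(\Td)$, and let $\D$ be the space of c\`adl\`ag paths
$[0,T]\to H$ with the supremum norm and the $\sigma$-algebra generated by the
evaluations. For a three times Fr\'echet differentiable $F:\D\to\R$ put
\[
 \|F\|_3:=\sum_{k=1}^3\sup_{\gamma\in\D}\|D^kF(\gamma)\| .
\]
The Gaussian continuation $U^n_t(\gamma^{[0,t)},g)$ is the expectation of $F$ at
the path that equals $\gamma_s$ for $s<t$ and $\xi_{t,s}(g)$ for $s\ge t$. Let
$\mathsf k_t(y,z)$ be the second derivative of
$g\mapsto U^n_t(\bz^{n,[0,t)},g)$ at $g=\bz^n_t$ in the directions
$\delta_y,\delta_z$. The correlation correction of \cite{GK2} is
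\begin{equation}\label{eq:correction}
 \cC^nU^n_t(\bz^{n,[0,t]}):=\frac1{2n^d}\sum_{j=1}^d\sum_{x\in\Tnd}
 \bigl(\partial_{n,j}^{(m_\partial)}\otimes\partial_{n,j}^{(m_\partial)}
 \mathsf k_t\bigr)(x,x)\,w_t(x)\,w_t(x+e^n_j).
\end{equation}

\begin{thm}\label{thm:main}
Let $T>0$ and let the integers $M_1,M_2$ satisfy
\begin{equation}\label{eq:M}
\begin{aligned}
 M_1&>\tfrac d2+\max\{2m_\Delta+2,\ m_\partial+d+1\},\\
 M_2&>\tfrac d2+\max\{2m_\Delta+2,\ m_\tau+1,\ \tfrac d2\}.
\end{aligned}
\end{equation}
Let $\varrho_*\in C^{M_2}(\Td;[0,1])$, and let $F:\D\to\R$ be measurable and
three times Fr\'echet differentiable with $\|F\|_3<\infty$. Put
\[
 \alpha:=\min\{d/2,\,2m_\Delta,\,m_\partial,\,m_\tau+1\},\qquad
 \Lambda:=1+\|\varrho_*\|_{C^{M_2}}^2 .
\]
Then, for all $n\ge3$,
\begin{equation}\label{eq:main1}
 \Bigl|\E F(\bz^n)-\E F(\xi^n)+\int_0^T\E\,\cC^nU^n_t(\bz^{n,[0,t]})\,dt\Bigr|
 \le Cn^{-\alpha}\Lambda\|F\|_3
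\end{equation}
and
\begin{equation}\label{eq:main2}
 \bigl|\E F(\bz^n)-\E F(\xi^n)\bigr|
 \le C\bigl(n^{-\alpha}+n^{-\min\{2,d/2\}}\bigr)\Lambda\|F\|_3 ,
\end{equation}
where $C$ depends only on $d,T,m_\Delta,m_\partial,m_\tau,M_1,M_2$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~1.1]{GK2}. The hypotheses there include, for some
$I>d/2+m_\partial$,
\begin{align*}
 M_1&>\tfrac d2+\max\{\lceil I\rceil+2m_\Delta+2,\ m_\partial+d+1\},\\
 M_2&\ge\max\{m_\tau+2+\lceil d/2\rceil,\ \lceil I\rceil+2m_\Delta+d+3\},
\end{align*}
and these imply \eqref{eq:M}. A functional in the class $\mathcal P^3$ of
\cite{GK2} is measurable, and its vertical path derivative $\nabla^k_{[0,T]}F$
is by definition $D^kF$. Hence $\|F\|_3\le\|F\|_{\mathcal P^3}$. The
left-continuity condition in the definition of $\mathcal P^3$ is not needed.
\end{rem}

\subsection{A generator comparison on a random grid}

As in \cite{GK2}, we interpolate between the two processes by paths that follow
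the SSEP up to time $t$ and the Gaussian dynamics afterwards. If $F$ depends
only on the values at the times $kh$, $k=0,1,\dots$, one can advance $t$ in
steps of length $h$ and expand each step by Taylor's formula. A general $F$ is
continuous only in the supremum norm, and in this norm a jump path is not
approximated by its samples on a deterministic grid.

We therefore sample at the times $kh$, but let the resulting step path switch
to its $k$-th value at a random time $\theta_k\in((k-1)h,kh]$. If the Poisson
clock of the SSEP rings exactly once in this cell, $\theta_k$ is the time of the
ring. Otherwise it is an independent uniform point. The step paths then converge
uniformly. Since a single Poisson point in a cell is itself uniform, the grid is
independent of the samples, and we can condition on it. The resulting Riemann
sum has uniformly distributed nodes, so its expectation is exactly the time
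integral, without any regularity in time. This argument takes the place of the
path-dependent calculus in \cite[Section~4 and Appendix~B]{GK2}.

The second difficulty is the $L^2$ norm of
$\sum_xa(x)w_t(x)w_t(x+e_j^n)$. Expanding the square leads to four-point
correlations. Instead, we evolve the coefficients backwards with the
two-particle dynamics. The jumps of the resulting martingale are bounded by
affine functions of $w$, so they are controlled by a variance bound for linear
statistics. Their total contribution is a Dirichlet energy, whose time integral
is known.

\subsection{Related work}

The closest work is \cite{GK2}. The theorem, the modified dynamics, the
correction term and the form of the Trotter formula are due to that paper. Our
Section~\ref{sec:comparison} follows its generator expansion, and also the idea,
used in \cite{GK1,GK2}, of separating a random coefficient from the particle
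field by Fourier expansion. In \cite{GK2} the Trotter formula is derived by
extending the functional It\^o calculus of Dupire \cite{Du} and Cont and
Fourni\'e \cite{CF}, which Kov\'acs and Lindner \cite{KL} had applied to weak
errors. The initial law is treated there by Stein's method \cite{Me}, and the
correction by the correlation estimates of \cite{FPSV,JL,XZ}. Those estimates
are pointwise and contain more information than our
Proposition~\ref{prop:quadratic}. We do not revisit the additional results of
\cite{GK2} on quadratic observables.

The replacement method is due to Lindeberg \cite{Lin}; see also Trotter
\cite{Tr}. Test functions that are smooth in the supremum norm were used by
Barbour \cite{Ba}. Our grid combines two devices from numerical analysis,
jump-adapted time steps \cite{PB} and stratified random quadrature \cite{Ha}.
The graphical construction and the self-duality of the SSEP are classical
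\cite{Lig}. Two-point correlations are expressed through two exclusion particles
in \cite{Ra}, and Gon\c{c}alves and Jara \cite{GJ} use martingales of quadratic
fields in equilibrium.

\paragraph{Organization of the paper.}
Section~\ref{sec:notation} lists the elementary facts that we use.
Section~\ref{sec:dynamics} contains the moment estimates for the SSEP and the
short-time expansions of both processes. The Trotter formula is proved in
Section~\ref{sec:trotter}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:notation}

We drop the superscript $n$ from $\eta,\rho,\varrho,\bz,\xi$ and take $\eta$,
$W$ and $\xi_*$ independent. Sums over $x$, $j$ and $b$ run over $\Tnd$,
$\{1,\dots,d\}$ and $\cE$. Constants $C$ depend only on the parameters listed in
Theorem~\ref{thm:main}. The norms of $H$ and $\D$ are both written $\|\cdot\|$.
Let $\cT$ be the set of three times Fr\'echet differentiable $f:H\to\R$ with
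$\|D^kf\|\le1$ everywhere for $k=1,2,3$. For $f\in\cT$, the second-order Taylor
expansion with increment $g$ has remainder at most $\|g\|^3/6$.

\subsection{Discrete and differential operators}

For a real or $H$-valued function $u$ on $\Td$ or $\Tnd$, let
$\tau_{n,j}u:=u(\cdot+e_j^n)$, $\partial_{n,j}u:=n(\tau_{n,j}u-u)$ and
$\Delta_nu:=n^2\sum_j(u(\cdot+e^n_j)+u(\cdot-e_j^n)-2u)$. On $\Td$, Taylor's
formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
 \|(\tau_{n,j}-\tau_{n,j}^{(m_\tau)})u\|_\infty
  &\le Cn^{-m_\tau-1}\|u\|_{C^{m_\tau+1}},\\
 \|(\partial_{n,j}-\partial_{n,j}^{(m_\partial)})u\|_\infty
  &\le Cn^{-m_\partial}\|u\|_{C^{m_\partial+1}},\\
 \|(\Delta_n-\Delta_n^{(2m_\Delta)})u\|_\infty
  &\le Cn^{-2m_\Delta}\|u\|_{C^{2m_\Delta+2}} .
\end{aligned}
\end{equation}
The map $\delta:x\mapsto\delta_x$ belongs to $C^r(\Td;H)$ for integers
$0\le r<M_1-d/2$, because $\sum_{k\in\Z^d}(1+|k|^2)^{r-M_1}<\infty$. By
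\eqref{eq:M}, the last two bounds in \eqref{eq:taylor} apply to $u=\delta$, and
\begin{equation}\label{eq:v}
 v_j:=\partial_{n,j}^{(m_\partial)}\delta\quad\text{satisfies}\quad
 \|v_j\|_{C^{d+1}(\Td;H)}\le C .
\end{equation}

For a real function $u\in C^{d+1}(\Td)$, integration by parts gives the first of
the bounds
\begin{equation}\label{eq:fourier}
 |\hat u(k)|\le\frac{C\|u\|_{C^{d+1}}}{(1+|k|)^{d+1}},\qquad
 \Bigl|\frac1{n^d}\sum_xu(x)-\int_{\Td}u\,dx\Bigr|
 \le\frac{C\|u\|_{C^{d+1}}}{n^{d+1}} .
\end{equation}
The second follows because the quadrature error equals $\sum_{k\ne0}\hat u(nk)$.

\subsection{The two heat semigroups}

Since $L\eta(x)=\frac12\Delta_n\eta(x)$, the mean density is
$\rho_t=e^{t\Delta_n/2}\varrho_*$. We use this formula to define $\rho_t$ on all
of $\Td$. The operator $e^{t\Delta_n/2}$ is an average of translations, so
\begin{equation}\label{eq:rho}
 0\le\rho_t\le1,\qquad \|\rho_t\|_{C^{M_2}}\le\|\varrho_*\|_{C^{M_2}},\qquad
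 \|\partial_{n,j}\rho_t\|_\infty\le\kappa:=\|\varrho_*\|_{C^1}.
\end{equation}

The Fourier symbol of $A$ is $n^2\sum_j(P(2\pi k_j/n)-1)$, where $P$ is the
Taylor polynomial of the cosine of degree $2m_\Delta$. As $m_\Delta$ is odd,
$P\le\cos\le1$. Thus $S_t:=e^{tA}$ is a strongly continuous contraction
semigroup on every Sobolev space. By \eqref{eq:M}, each $\delta_x$ lies in the
domain of $A$ in $H$.

\section{Microscopic and modified Gaussian dynamics}\label{sec:dynamics}

In this section, we first bound linear and quadratic statistics of $w_t$. We
then compare the two noise coefficients and expand both processes over a short
time.

\subsection{Moment estimates for the SSEP}

Identify a set $X\subset\Tnd$ with its indicator, so that $X^b$ is defined. For
$k\in\{1,2\}$ and a real function $a$ on the $k$-element subsets of $\Tnd$, put
$a^b(X):=a(X^b)$ and $|a|_2^2:=\sum_Xa(X)^2$. The generator of $k$ exclusion
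particles, $L_ka:=\frac{n^2}2\sum_b(a^b-a)$, is a symmetric matrix, and
$L_1=\frac12\Delta_n$. Given $a$ and $t\le T$, define for $s\le t$
\[
 a_s:=e^{(t-s)L_k}a,\qquad
 u_s(\eta):=\sum_{|X|=k}a_s(X)\prod_{x\in X}\bigl(\eta(x)-\rho_s(x)\bigr).
\]
Differentiating $|a_s|_2^2$ gives the energy identity
\begin{equation}\label{eq:energy}
 |a_r|_2^2+\frac{n^2}2\sum_b\int_r^t|a_s^b-a_s|_2^2\,ds=|a|_2^2,
 \qquad 0\le r\le t .
\end{equation}
Dynkin's formula, together with the variance of its martingale $M$, reads
\begin{equation}\label{eq:dynkin}
\begin{aligned}
 u_t(\eta_t)&=u_0(\eta_0)+\int_0^t(\partial_s+L)u_s(\eta_s)\,ds+M_t,\\
 \E M_t^2&=\frac{n^2}2\sum_b\int_0^t
 \E\bigl(u_s(\eta_s^b)-u_s(\eta_s)\bigr)^2ds .
\end{aligned}
\end{equation}
The initial occupations are independent, so the products in $u_0(\eta_0)$ are
orthogonal and $\E u_0(\eta_0)^2\le\frac14|a_0|_2^2$.

\begin{lem}\label{lem:linear}
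For every $t\le T$ and every deterministic function $a$ on $\Tnd$ with values in
$\R$ or $H$,
\[
 \E\Bigl\|\sum_xa(x)w_t(x)\Bigr\|^2\le\frac12\sum_x\|a(x)\|^2 .
\]
\end{lem}

\begin{proof}
By expansion in an orthonormal basis we may assume that $a$ is real. Take $k=1$.
Since $(\partial_s+L)w_s=L_1w_s$ and $L_1$ is symmetric, the drift in
\eqref{eq:dynkin} vanishes. For $b=\{x,y\}$,
\[
 \bigl(u_s(\eta^b)-u_s(\eta)\bigr)^2\le\bigl(a_s(x)-a_s(y)\bigr)^2
 =\tfrac12|a_s^b-a_s|_2^2 .
\]
As $M_t$ is orthogonal to $u_0(\eta_0)$, the claim follows from
\eqref{eq:energy} with $r=0$.
\end{proof}

For $k=2$ the drift does not vanish, but it is supported on bonds. Let
$p(s):=(e^{sL_2}\one_\cE)(b)$ be the probability that two particles started on a
bond $b$ are adjacent at time $s$. By symmetry it does not depend on $b$. Put
$\eps_n:=n^{-1}$ for $d\le2$ and $\eps_n:=n^{-2}$ for $d\ge3$.

\begin{lem}\label{lem:adjacent}
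We have $\int_0^Tp(s)\,ds\le C\eps_n$.
\end{lem}

\begin{proof}
Consider the Green function
\[
 G(z):=\frac1{n^d}\sum_k\frac{\cos(2\pi k\cdot z)}{4n^2\sum_j\sin^2(\pi k_j/n)},
 \qquad z\in\Tnd,
\]
where $k$ runs over the nonzero points of $\Z^d\cap(-n/2,n/2]^d$. It solves
$\Delta_nG=n^{-d}-\one_{\{0\}}$. The denominators are at least $16|k|^2$, so
$|G|\le Cn^{-d}\sum_{r=1}^nr^{d-3}\le C\eps_n$. By symmetry $G$ has the same
value at all neighbours $z$ of $0$, and the equation at $0$ gives
\[
 n^2\bigl(G(0)-G(z)\bigr)=c_n:=\frac{1-n^{-d}}{2d}\ge\frac1{3d}.
\]
The difference of the positions of two exclusion particles moves with generator
$\Delta_n$, except that jumps to $0$ are suppressed. Hence
$\tilde G(\{x,y\}):=G(x-y)$ satisfies $L_2\tilde G=n^{-d}-c_n\one_\cE$. Applying
$e^{sL_2}$ and integrating over $[0,T]$, we get
\[
 c_n\int_0^Tp(s)\,ds=Tn^{-d}+\tilde G(b)-(e^{TL_2}\tilde G)(b)\le C\eps_n .
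 \qedhere
\]
\end{proof}

\begin{prop}\label{prop:quadratic}
For every $t\le T$ and every deterministic $a:\cE\to[-1,1]$,
\[
 \Bigl\|\frac1{n^d}\sum_{b=\{x,y\}}a(b)\,w_t(x)w_t(y)\Bigr\|_{L^2(\mathbb P)}
 \le C\Lambda\,n^{-\min\{2,d/2\}} .
\]
\end{prop}

\begin{proof}
Extend $a$ by zero to all pairs and take $k=2$, so that the sum over $b$ is
$u_t(\eta_t)$. We have $|a_s|_2^2\le|a|_2^2\le dn^d$, and $|a_s(b)|\le p(t-s)$
for $b\in\cE$. We estimate the three terms in \eqref{eq:dynkin}. The initial
term has $L^2$ norm at most $Cn^{d/2}$. For a bond $b=\{x,y\}$ with a fixed
order of its endpoints write $r_b:=\rho_s(x)-\rho_s(y)$, so that
$|r_b|\le\kappa/n$ by \eqref{eq:rho}.

\emph{The martingale.} The jump $u_s(\eta_s^b)-u_s(\eta_s)$ across $b=\{x,y\}$
equals
\[
 \bigl(\eta_s(y)-\eta_s(x)\bigr)
 \Bigl[\sum_{z\notin b}\bigl(a_s(\{x,z\})-a_s(\{y,z\})\bigr)w_s(z)
 +a_s(b)\,r_b\Bigr].
\]
The first factor is at most $1$ in absolute value, and Lemma~\ref{lem:linear}
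applies to the sum over $z$. The second moment of the jump is therefore at most
$\frac12|a_s^b-a_s|_2^2+2\kappa^2n^{-2}a_s(b)^2$. By \eqref{eq:energy},
\[
 \E M_t^2\le(\tfrac12+T\kappa^2)\,|a|_2^2\le C(1+\kappa^2)\,n^d .
\]

\emph{The drift.} Let $X=\{x,y\}$ be any pair and put
$\pi_s(X):=w_s(x)w_s(y)$. The product rule for $L$ gives
\begin{align*}
 (\partial_s+L)\pi_s(X)={}&w_s(y)L_1w_s(x)+w_s(x)L_1w_s(y)\\
 &-\frac{n^2}2\one_\cE(X)\bigl(\eta_s(x)-\eta_s(y)\bigr)^2 .
\end{align*}
The first two terms on the right add up to
$L_2\pi_s(X)+\frac{n^2}2\one_\cE(X)(w_s(x)-w_s(y))^2$, where the last summand
comes from the two jumps that $L_2$ suppresses. By the symmetry of $L_2$, the
term $L_2\pi_s$ cancels against $\partial_sa_s$. Since
$\eta_s(x)-\eta_s(y)=w_s(x)-w_s(y)+r_b$ on a bond, we are left with
\[
 (\partial_s+L)u_s(\eta_s)=-n^2\sum_{b=\{x,y\}}a_s(b)
 \Bigl[r_b\bigl(w_s(x)-w_s(y)\bigr)+\tfrac12r_b^2\Bigr].
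\]
Here the coefficient of each $w_s(z)$ is at most $2d\kappa n\,p(t-s)$ in
absolute value. By Lemma~\ref{lem:linear}, the drift has $L^2$ norm at most
$Cp(t-s)(\kappa n^{1+d/2}+\kappa^2n^d)$.

Minkowski's inequality and Lemma~\ref{lem:adjacent} now give
\[
 \|u_t(\eta_t)\|_{L^2(\mathbb P)}
 \le C(1+\kappa^2)\bigl(n^{d/2}+\eps_nn^{1+d/2}+\eps_nn^d\bigr).
\]
It remains to note that $\eps_n\le n^{-1}$ and $\eps_n\le n^{-\min\{2,d/2\}}$.
\end{proof}

\subsection{Modified density profile and covariance coefficients}

Put $\Gamma_j(t,\cdot):=\Gamma(\rho_t,\tau_{n,j}\rho_t)$. By \eqref{eq:rho} and
$M_2\ge d+1$, this function is nonnegative on $\Td$ and
$\|\Gamma_j(t,\cdot)\|_{C^{d+1}}\le C\Lambda$.

\begin{lem}\label{lem:profile}
The function $\Phi_j$ is continuous on $[0,T]\times\Td$, and
\[
 \|\Gamma_j-\Phi_j^2\|_\infty
 \le C\Lambda\bigl(n^{-2m_\Delta}+n^{-m_\tau-1}\bigr).
\]
\end{lem}

\begin{proof}
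Let $\ell:=\max\{2m_\Delta+2,m_\tau+1\}$. By \eqref{eq:M}, $H^{M_2}$ embeds into
$C^\ell$. Hence $t\mapsto\varrho_t=S_t\varrho_*$ is continuous in $C^\ell$, with
norm at most $C\Lambda^{1/2}$, and $\Phi_j$ is continuous. Duhamel's formula
\[
 \rho_t-\varrho_t=\frac12\int_0^te^{(t-s)\Delta_n/2}
 \bigl(\Delta_n-\Delta_n^{(2m_\Delta)}\bigr)\varrho_s\,ds
\]
and \eqref{eq:taylor} give
\[
 \|\rho_t-\varrho_t\|_\infty
 +\|\tau_{n,j}\rho_t-\tau_{n,j}^{(m_\tau)}\varrho_t\|_\infty
 \le C\Lambda^{1/2}\bigl(n^{-2m_\Delta}+n^{-m_\tau-1}\bigr).
\]
Now use $\Gamma(r,s)-\Gamma(r',s')=(r-r')(1-2s)+(s-s')(1-2r')$. Taking the
positive part in the definition of $\Phi_j^2$ does not increase the distance to
$\Gamma_j\ge0$.
\end{proof}

\subsection{The Ornstein--Uhlenbeck process and the two generators}

We have $(\partial_{n,j}^{(m_\partial)})^*u=\int u(x)v_j(x)\,dx$ for
$u\in L^2(\Td)$. The solution of \eqref{eq:spde} is therefore
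$\xi_{t,s}(g)=Z_s+S_{s-t}(g-Z_t)$, where
\[
 Z_t:=\frac1{\sqrt2}\sum_j\int_0^t\!\!\int_{\Td}
 \Phi_j(r,x)\,S_{t-r}v_j(x)\,W_j(dr,dx).
\]
A stochastic convolution of a strongly continuous contraction semigroup with an
integrand that is square integrable in Hilbert--Schmidt norm has a continuous
version with square integrable supremum \cite[Theorem~6.10]{DZ}. This applies to
$Z$ because $\Phi_j$ and $v_j$ are bounded. For every bounded bilinear form $Q$
on $H$, the centered Gaussian variables $\beta:=Z_{t+h}-S_hZ_t$ and $\xi_*$
satisfy
\begin{align}
 \E Q[\beta,\beta]&=\frac12\sum_j\int_0^h\!\!\int_{\Td}
 \Phi_j^2(t+h-r,x)\,Q[S_rv_j(x),S_rv_j(x)]\,dx\,dr,\label{eq:covZ}\\
 \E Q[\xi_*,\xi_*]&=\int_{\Td}\chi(x)\,Q[\delta_x,\delta_x]\,dx .
 \label{eq:cov0}
\end{align}
Indeed, if $Q$ involves finitely many Fourier modes, these are the It\^o
isometry and the definition of $\xi_*$. The general case follows by dominated
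convergence.

We write the two generators with the origin of $H$ moved to the current state
$\bz_t$. With $J_b(\eta):=n^{d/2}(\overline{\eta^b}-\bar\eta)$, define for
$f\in\cT$
\begin{align*}
 \cL_tf&:=\frac{n^2}2\sum_b\bigl(f(J_b(\eta_t))-f(0)\bigr)
 -\frac{n^{d/2}}2Df(0)\bigl[\,\overline{\Delta_n\rho_t}\,\bigr],\\
 \cG_tf&:=Df(0)[A\bz_t]+\frac14\sum_j\int_{\Td}
 \Phi_j^2(t,x)\,D^2f(0)[v_j(x),v_j(x)]\,dx .
\end{align*}
For given $f$, both are functions of $(t,\eta_t)$. They describe the increments
\[
 V_t:=\bz_{t+h}-\bz_t,\qquad V'_t:=\xi_{t,t+h}(\bz_t)-\bz_t .
\]

\begin{lem}\label{lem:step}
Fix $n$ and $\varrho_*$. As $h\to0$, uniformly in $t\le T-h$, in $\eta_t$ and in
$f\in\cT$,
\[
 \E\bigl[f(V_t)-f(V'_t)\bigm|\eta_t\bigr]=h(\cL_t-\cG_t)f+o(h).
\]
\end{lem}

\begin{proof}
We realize the SSEP with a Poisson clock of rate $dn^{d+2}/2$: at each ring, the
values on an independent uniformly chosen bond are exchanged. The increment
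$V_t$ is bounded. With probability $1-O(h)$ there is no ring in $(t,t+h]$, and
then $V_t=-\frac h2n^{d/2}\overline{\Delta_n\rho_t}+O(h^2)$. With probability
$hn^2/2+O(h^2)$ there is exactly one ring and it uses a given bond $b$, and then
$V_t=J_b(\eta_t)+O(h)$. Two or more rings have probability $O(h^2)$. Thus
$\E[f(V_t)\mid\eta_t]=f(0)+h\cL_tf+O(h^2)$.

Next, $V'_t=(S_h\bz_t-\bz_t)+\beta$, with $\beta$ as in \eqref{eq:covZ} and
independent of $\eta_t$. The first summand is $hA\bz_t+o(h)$, since $\bz_t$ is a
combination of finitely many $\delta_x$ with bounded coefficients. By
\eqref{eq:covZ} we have $\E\|\beta\|^2=O(h)$, and so $\E\|\beta\|^3=O(h^{3/2})$
because $\beta$ is Gaussian. Expand $f$ to second order at $0$. Then
\eqref{eq:covZ} and the uniform continuity of $\Phi_j^2$ and of
$(r,x)\mapsto S_rv_j(x)$ give $\E[f(V_t')\mid\eta_t]=f(0)+h\cG_tf+o(h)$.
\end{proof}

\section{Random grids and the path-dependent Trotter formula}
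\label{sec:trotter}

In this section, $n$ and $\varrho_*$ are fixed and $\|F\|_3\le1$. For
$t\in[0,T]$ and $g\in H$ define the paths $Y^t,K_tg\in\D$ by
\[
 Y^t_s:=\begin{cases}\bz_s,&s<t,\\ \xi_{t,s}(\bz_t),&s\ge t,\end{cases}
 \qquad
 (K_tg)_s:=\begin{cases}0,&s<t,\\ S_{s-t}g,&s\ge t,\end{cases}
\]
and put
\begin{equation}\label{eq:ft}
 f_t(g):=F(Y^t+K_tg).
\end{equation}
Since $K_t:H\to\D$ is a linear contraction, $f_t$ is a random element of $\cT$.
It is jointly measurable in $(t,\omega,g)$, because $F$ is measurable for the
$\sigma$-algebra generated by the evaluations. So are its directional
derivatives, which are limits of difference quotients. Note that $Y^T=\bz$ and
$Y^0=Z+K_0\bz_0$.

\begin{prop}[Trotter formula]\label{prop:trotter}
We have
\[
 \E F(Y^T)-\E F(Y^0)=\int_0^T\E\,(\cL_t-\cG_t)f_t\,dt .
\]
\end{prop}

\begin{proof}
Write $\cD_t:=\cL_t-\cG_t$. Let $N\in\N$, $h:=T/N$ and $t_k:=kh$. All limits are
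taken as $N\to\infty$.

\emph{Step 1: the grid.} For $1\le k\le N$, let $\sigma_k$ be uniform on the
cell $(t_{k-1},t_k]$, independent of everything else. If the clock of the SSEP
rings exactly once in this cell, let $\theta_k$ be the time of the ring.
Otherwise let $\theta_k:=\sigma_k$. Condition on $\eta_0$, on $W$, on the number
of rings in each cell and on the sequence of bonds used. Then the $\theta_k$ are
independent and uniform on their cells, whereas all $\eta_{t_k}$ are determined.
Hence
\begin{equation}\label{eq:indep}
 (\theta_k)_{k},\quad(\eta_{t_k})_k\quad\text{and}\quad W\quad
 \text{are independent.}
\end{equation}
With $\theta_0:=0$ and $\theta_{N+1}:=\infty$, define a linear contraction $\Pi$
of $\D$ by
\[
 (\Pi\gamma)_s:=\gamma_{t_i}\qquad\text{for }\theta_i\le s<\theta_{i+1}.
\]

\emph{Step 2: replacement.} For $1\le k\le N$, the paths
$Y^{t_k}-K_{t_k}V_{t_{k-1}}$ and $Y^{t_{k-1}}-K_{t_k}V'_{t_{k-1}}$ agree at
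every time $t_i$. Indeed, both equal $\bz_{t_i}$ if $i<k$, and both equal
$\xi_{t_k,t_i}(\bz_{t_{k-1}})$ if $i\ge k$. Let $R_k$ be their common image
under $\Pi$, and put
\[
 \tilde f_k(g):=F(R_k+\Pi K_{t_k}g).
\]
Then $\tilde f_k\in\cT$ and
\[
 F(\Pi Y^{t_k})-F(\Pi Y^{t_{k-1}})
 =\tilde f_k(V_{t_{k-1}})-\tilde f_k(V'_{t_{k-1}}).
\]
The function $\tilde f_k$ is determined by $(\theta_i)_i$, by
$\eta_{t_0},\dots,\eta_{t_{k-1}}$ and by the noise after time $t_k$. By
\eqref{eq:indep} and the Markov property, the conditional laws of $V_{t_{k-1}}$
and $V'_{t_{k-1}}$ given these data are their conditional laws given
$\eta_{t_{k-1}}$. We can thus apply Lemma~\ref{lem:step} and sum over $k$:
\begin{equation}\label{eq:telescope}
 \E F(\Pi Y^T)-\E F(\Pi Y^0)=h\sum_{k=1}^N\E\,\cD_{t_{k-1}}\tilde f_k+o(1).
\end{equation}

\emph{Step 3: uniform convergence of the paths.} We can write
$Y^t_s=\Psi(t,s,\eta_{s\wedge t})$, where
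\[
 \Psi(t,s,\eta):=Z_s+S_{(s-t)^+}
 \bigl(n^{d/2}(\bar\eta-\bar\rho_{s\wedge t})-Z_{s\wedge t}\bigr).
\]
Almost surely, $\Psi$ is uniformly continuous in $(t,s)\in[0,T]^2$ for each of
the finitely many $\eta$, and for large $N$ no cell contains two rings. Every
ring is then one of the $\theta_i$. For $s\in[\theta_i,\theta_{i+1})\cap[0,T]$
it follows that $\eta_s=\eta_{t_i}$ and
$\eta_{s\wedge\theta_k}=\eta_{t_i\wedge t_k}$. Moreover, $|s-t_i|\le h$ and
$|\theta_k-t_k|\le h$. Therefore, almost surely,
\begin{equation}\label{eq:convY}
 \|\Pi Y^T-Y^T\|\to0,\qquad
 \max_{0\le k\le N}\|\Pi Y^{t_k}-Y^{\theta_k}\|\to0 .
\end{equation}
Since $F$ is Lipschitz and $\|Y^t\|\le\|\bz\|+2\|Z\|$, dominated convergence
shows that the left side of \eqref{eq:telescope} tends to
$\E F(Y^T)-\E F(Y^0)$.

The paths $\Pi K_{t_k}g$ and $K_{\theta_k}g$ both vanish before $\theta_k$. At
$s\in[\theta_i,\theta_{i+1})$ with $i\ge k$ they equal $S_{t_i-t_k}g$ and
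$S_{s-\theta_k}g$. Hence, for every compact $\cK\subset H$,
\begin{equation}\label{eq:convK}
 \max_k\sup_{g\in\cK}\|\Pi K_{t_k}g-K_{\theta_k}g\|
 \le\sup_{g\in\cK}\sup_{r\le2h}\|S_rg-g\|\to0 .
\end{equation}

\emph{Step 4: the Riemann sum.} All vectors $J_b(\eta_t)$,
$\overline{\Delta_n\rho_t}$, $A\bz_t$ and $v_j(x)$ lie in one deterministic
compact set $\cK\subset H$. Put
\[
 |f|_\cK:=\sup_{g\in\cK}\bigl(|f(g)-f(0)|+|Df(0)[g]|+|D^2f(0)[g,g]|\bigr).
\]
By the definition of $\cL_t$ and $\cG_t$, there is a constant $c$, independent
of $N$, such that $|\cD_tf|\le c|f|_\cK$. In particular, $\cD_tf$ is bounded
uniformly over $f\in\cT$. For a fixed configuration, the coefficients of $\cD_t$
are continuous in $t$. If the $k$-th cell contains no ring, then
$\eta_{\sigma_k}=\eta_{t_{k-1}}$, and so, uniformly in such $k$,
\[
 |\cD_{t_{k-1}}\tilde f_k-\cD_{\sigma_k}f_{\sigma_k}|
 \le c\,|\tilde f_k-f_{\sigma_k}|_\cK+o(1).
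\]
For these $k$ we also have $\theta_k=\sigma_k$ and
$\|R_k-\Pi Y^{t_k}\|\le\|V_{t_{k-1}}\|=O(h)$. Since $F$, $DF$ and $D^2F$ are
Lipschitz and the last two are bounded, \eqref{eq:convY} and \eqref{eq:convK}
show that $|\tilde f_k-f_{\sigma_k}|_\cK\to0$ almost surely, uniformly in such
$k$. The number of other cells is at most the number of rings in $[0,T]$. By
bounded convergence,
\[
 h\sum_{k=1}^N\E\,\cD_{t_{k-1}}\tilde f_k
 =h\sum_{k=1}^N\E\,\cD_{\sigma_k}f_{\sigma_k}+o(1)
 =\int_0^T\E\,\cD_tf_t\,dt+o(1).
\]
The last equality holds because $\sigma_k$ is uniform on its cell and
independent of $(\eta,W)$. Letting $N\to\infty$ in \eqref{eq:telescope} finishes
the proof.
\end{proof}

\section{Quantitative Gaussian approximation on path space}\label{sec:proof}

Two estimates that are uniform in $n$ remain to be proved: one for the integrand
in Proposition~\ref{prop:trotter}, and one for the replacement of $\bz_0$ by
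$\xi_*$.

\subsection{Comparison of the generators}\label{sec:comparison}

For $f\in\cT$ put
\[
 q_j(x):=D^2f(0)[v_j(x),v_j(x)],\qquad
 \cC_tf:=\frac1{2n^d}\sum_{j,x}q_j(x)\,w_t(x)\,w_t(x+e_j^n).
\]

\begin{prop}\label{prop:generators}
Let $t\le T$, and let $f$ be a random element of $\cT$, jointly measurable in
$(\omega,g)$, which may depend on the SSEP in any way. Then
\[
 \E|(\cL_t-\cG_t+\cC_t)f|\le C\Lambda n^{-\alpha},\qquad
 \E|\cC_tf|\le C\Lambda n^{-\min\{2,d/2\}} .
\]
\end{prop}

\begin{proof}
By \eqref{eq:v}, $\|q_j\|_{C^{d+1}}\le C$. So by \eqref{eq:fourier} the Fourier
coefficients of $q_j$ have a deterministic summable bound. Expanding $q_j$ in
its Fourier series, we get for every bounded random function $\psi$ on $\Tnd$
\begin{equation}\label{eq:decouple}
 \E\Bigl|\sum_xq_j(x)\psi(x)\Bigr|\le C\sup_a\E\Bigl|\sum_xa(x)\psi(x)\Bigr|,
\end{equation}
where the supremum is over deterministic $a:\Tnd\to[-1,1]$. Together with
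Proposition~\ref{prop:quadratic}, this proves the bound on $\cC_tf$.

For the other bound we omit the time $t$ from the notation and write
$y:=x+e_j^n$. For $b=\{x,y\}$,
\[
 J_b(\eta)=n^{-d/2-1}\bigl(\eta(x)-\eta(y)\bigr)(\partial_{n,j}\delta)(x),
 \qquad n^2\sum_bJ_b(\eta)=n^{d/2}\,\overline{\Delta_n\eta}.
\]
Expand $f(J_b(\eta))$ to second order. The remainders contribute at most
$Cn^{d+2}n^{-3(d/2+1)}=Cn^{-d/2-1}$ to $\cL f$. In the second-order terms,
replace $\partial_{n,j}\delta$ by $v_j$, using \eqref{eq:taylor}. This gives
\[
 \cL f=\frac{n^{d/2}}2Df(0)\bigl[\,\overline{\Delta_nw}\,\bigr]
 +\frac1{4n^d}\sum_{j,x}q_j(x)\bigl(\eta(x)-\eta(y)\bigr)^2+E_0
\]
with $|E_0|\le C(n^{-d/2-1}+n^{-m_\partial})$. Since $\eta$ takes the values $0$
and $1$,
\[
 \bigl(\eta(x)-\eta(y)\bigr)^2=\Gamma_j(x)+\psi_j(x)-2w(x)w(y),
\]
where $\psi_j(x):=(1-2\rho(y))w(x)+(1-2\rho(x))w(y)$. The term $-2w(x)w(y)$
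contributes exactly $-\cC f$. Hence $(\cL-\cG+\cC)f=E_0+E_1+E_2+E_3$, with
\begin{align*}
 E_1&:=\frac1{2n^{d/2}}Df(0)\Bigl[\sum_xw(x)
 \bigl((\Delta_n-\Delta_n^{(2m_\Delta)})\delta\bigr)(x)\Bigr],\\
 E_2&:=\frac1{4n^d}\sum_{j,x}q_j(x)\psi_j(x),\\
 E_3&:=\frac14\sum_j\Bigl(\frac1{n^d}\sum_xq_j(x)\Gamma_j(x)
 -\int_{\Td}q_j\Phi_j^2\,dx\Bigr).
\end{align*}
In $E_1$ we used the symmetry of both Laplacians to move them onto $\delta$. By
\eqref{eq:taylor} and the $H$-valued case of Lemma~\ref{lem:linear},
$\E|E_1|\le Cn^{-2m_\Delta}$. By \eqref{eq:decouple} and the real case of the
same lemma, $\E|E_2|\le Cn^{-d/2}$. Finally, \eqref{eq:fourier} for
$u=q_j\Gamma_j$ and Lemma~\ref{lem:profile} give
$|E_3|\le C\Lambda(n^{-d-1}+n^{-2m_\Delta}+n^{-m_\tau-1})$.
\end{proof}

\subsection{Gaussian approximation of the initial fluctuations}

\begin{prop}\label{prop:initial}
For every $f\in\cT$ we have $|\E f(\bz_0)-\E f(\xi_*)|\le C\Lambda n^{-d/2}$.
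\end{prop}

\begin{proof}
Let $X_1,X_1',\dots,X_\ell,X_\ell'$ be independent centered random elements of
$H$ with finite third moments. Replace $X_i$ by $X_i'$ one index at a time, and
expand $f$ around the sum of the other terms. This yields Lindeberg's inequality
\begin{equation}\label{eq:lindeberg}
\begin{aligned}
 \Bigl|\E f\Bigl(\sum_iX_i\Bigr)-\E f\Bigl(\sum_iX'_i\Bigr)\Bigr|
 \le{}&\frac12\sum_i\sup_Q\bigl|\E Q[X_i,X_i]-\E Q[X_i',X_i']\bigr|\\
 &+\frac16\sum_i\E\bigl(\|X_i\|^3+\|X_i'\|^3\bigr),
\end{aligned}
\end{equation}
where $Q$ runs over the bilinear forms of norm at most $1$. We use it twice.

First take $X_x:=n^{-d/2}w_0(x)\delta_x$ and
$X_x':=n^{-d/2}\chi(x)^{1/2}\mathsf g_x\delta_x$, $x\in\Tnd$, with independent
standard normal variables $\mathsf g_x$. The second moments agree, so
$\xi':=\sum_xX_x'$ satisfies $|\E f(\bz_0)-\E f(\xi')|\le Cn^{-d/2}$.

Next, each of the Gaussian variables $\xi'$ and $\xi_*$ has the law of
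$\ell^{-1/2}$ times a sum of $\ell$ independent copies of itself. Apply
\eqref{eq:lindeberg} to these sums and let $\ell\to\infty$. The third-order
terms disappear, and \eqref{eq:cov0} gives
\[
 |\E f(\xi')-\E f(\xi_*)|\le\frac12\sup_Q\Bigl|\frac1{n^d}\sum_x\chi(x)
 Q[\delta_x,\delta_x]-\int_{\Td}\chi(x)Q[\delta_x,\delta_x]\,dx\Bigr| .
\]
By \eqref{eq:fourier}, the right side is at most $C\Lambda n^{-d-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By homogeneity we may assume that $\|F\|_3=1$, since the case of a constant $F$
is trivial. Let $f_t$ be as in \eqref{eq:ft}. Then
\[
 U^n_t(\bz^{[0,t)},\bz_t+g)=\E[f_t(g)\mid\eta],\qquad g\in H,
\]
where only the noise $W$ is integrated out. As $f_t\in\cT$, we may differentiate
twice under this expectation, so
$\mathsf k_t(y,z)=\E[D^2f_t(0)[\delta_y,\delta_z]\mid\eta]$. By
\eqref{eq:correction} and the definition of $v_j$,
\[
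 \E\,\cC^nU^n_t(\bz^{[0,t]})=\E\,\cC_tf_t .
\]
Since $\xi=Z+K_0\xi_*$, Proposition~\ref{prop:trotter} gives
\begin{align*}
 \E F(\bz)-\E F(\xi)+\int_0^T\E\,\cC_tf_t\,dt
 ={}&\E\bigl[F(Z+K_0\bz_0)-F(Z+K_0\xi_*)\bigr]\\
 &+\int_0^T\E\,(\cL_t-\cG_t+\cC_t)f_t\,dt .
\end{align*}
The path $Z$ is independent of $(\bz_0,\xi_*)$, and $g\mapsto F(Z+K_0g)$ belongs
to $\cT$. Conditioning on $Z$ and applying Proposition~\ref{prop:initial}, we
bound the first term on the right by $C\Lambda n^{-d/2}$ in absolute value. The
first estimate of Proposition~\ref{prop:generators} bounds the second term by
$C\Lambda n^{-\alpha}$. This proves \eqref{eq:main1}. The second estimate of
that proposition then gives \eqref{eq:main2}. \qed

\begin{thebibliography}{99}

\bibitem{Ba} A.~D. Barbour, Stein's method for diffusion approximations,
\emph{Probab. Theory Related Fields} 84 (1990), 297--322.

\bibitem{CF} R.~Cont and D.-A. Fourni\'e, Functional It\^o calculus and
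stochastic integral representation of martingales, \emph{Ann. Probab.} 41
(2013), 109--133.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Du} B.~Dupire, Functional It\^o calculus, \emph{Quant. Finance} 19
(2019), 721--729.

\bibitem{FPSV} P.~A. Ferrari, E.~Presutti, E.~Scacciatelli and M.~E. Vares, The
symmetric simple exclusion process, I: Probability estimates, \emph{Stochastic
Process. Appl.} 39 (1991), 89--105.

\bibitem{GK1} B.~Gess and V.~Konarovskyi, A quantitative central limit theorem
for the simple symmetric exclusion process, arXiv:2408.01238.

\bibitem{GK2} B.~Gess and V.~Konarovskyi, Higher-order Gaussian approximations
on path space for the simple symmetric exclusion process, arXiv:2610.13308.

\bibitem{GJ} P.~Gon\c{c}alves and M.~Jara, Quadratic fluctuations of the
symmetric simple exclusion, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16
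(2019), 605--632.

\bibitem{Ha} S.~Haber, A modified Monte-Carlo quadrature, \emph{Math. Comp.} 20
(1966), 361--368.

\bibitem{JL} M.~D. Jara and C.~Landim, Quenched non-equilibrium central limit
theorem for a tagged particle in the exclusion process with bond disorder,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 341--361.

\bibitem{KL} M.~Kov\'acs and F.~Lindner, Weak error analysis via functional
It\^o calculus, arXiv:1603.08756.

\bibitem{Lig} T.~M. Liggett, \emph{Interacting Particle Systems}, Springer,
1985.

\bibitem{Lin} J.~W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in
der Wahrscheinlichkeitsrechnung, \emph{Math. Z.} 15 (1922), 211--225.

\bibitem{Me} E.~Meckes, On Stein's method for multivariate normal approximation,
in \emph{High Dimensional Probability V}, IMS Collections 5 (2009), 153--178.

\bibitem{PB} E.~Platen and N.~Bruti-Liberati, \emph{Numerical Solution of
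Stochastic Differential Equations with Jumps in Finance}, Springer, 2010.

\bibitem{Ra} K.~Ravishankar, Fluctuations from the hydrodynamical limit for the
symmetric simple exclusion in $\Z^d$, \emph{Stochastic Process. Appl.} 42
(1992), 31--37.

\bibitem{Tr} H.~F. Trotter, An elementary proof of the central limit theorem,
\emph{Arch. Math.} 10 (1959), 226--234.

\bibitem{XZ} T.~Xu and L.~Zhao, Nonequilibrium fluctuations for the occupation
time of the SSEP in $d\ge2$, arXiv:2512.09424.

\end{thebibliography}
\end{document}
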